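# A short proof of the Wiener sheet approximation of random walk local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csáki, Csörgő, Földes and Révész approximated the centered local time of simple random walk by a Gaussian process built from a Wiener sheet and evaluated at an independent Brownian local time. We give a short, elementary proof of their theorem, with smaller error terms. We start from the independent limiting processes and build the walk from them by an explicit rule. The approximation then follows from the discrete Tanaka formula and one concentration lemma.

## 1. Introduction

Let $S$ be a simple symmetric random walk on $\mathbb Z$ with $S_0=0$, and let
$$\xi(k,n)=\#\{1\le i\le n:\ S_i=k\}$$
be its local time. Let $W$ be a Wiener sheet, that is, a continuous centered Gaussian process with $EW(x,s)W(y,t)=(x\wedge y)(s\wedge t)$. Let $W^*$ be an independent standard Brownian motion, and put
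$$G(x,t)=W(x,t)+W(x-1,t)-W^*(t),\qquad x\ge1,\ t\ge0 .$$

### Known results

For fixed $k$, Dobrushin [6] found the limit law of $n^{-1/4}(\xi(k,n)-\xi(0,n))$, and [3] gives a strong approximation. For Brownian local time, the Wiener sheet appears as a weak limit in Yor [11] and in a strong approximation in [2]. Eisenbaum [7] obtained $G$ as a weak limit for the walk at inverse local times. The strongest result I know for the walk is the following.

**Theorem (Csáki, Csörgő, Földes, Révész [4, Theorems 1.1–1.3]).** *One can couple $S$ with $(W,W^*)$ so that for $\varepsilon>0$, almost surely and uniformly in $1\le k\le n^{1/6-\varepsilon}$,*
$$\xi(k,n)-\xi(0,n)=G(k,\xi(0,n))+O\big(k^{5/4}n^{1/8+5\varepsilon/8}\big).$$
*Moreover, there is a process $\ell$ independent of $G$ such that for some $\delta>0$, in the same sense, $\xi(0,n)-\ell(n)=O(n^{1/2-\delta})$ and*
$$\xi(k,n)-\xi(0,n)=G(k,\ell(n))+O\big(k^{5/4}n^{1/8+5\varepsilon/8}+kn^{1/6+\varepsilon/4}+k^{1/2}n^{1/4-\delta}\big).$$
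*One may take $\ell$ to be a copy of $\xi(0,\cdot)$, and one may also take it to be a standard Brownian local time at zero.*

The only proof I know is the original one, which runs through 23 lemmas and three intermediate propositions. It uses the Ray–Knight branching description of local time and a Komlós–Major–Tusnády coupling at every level. It then passes through two random time scales to reach deterministic time. To obtain independence, it splices the long excursions of one walk with the short excursions of another, in dyadic blocks. Finally it proves a separate coupling inequality between random walk and Brownian local times.

### What is new

We prove all parts of this theorem from a single construction, using none of those steps.

**Theorem 1.** *Let $W,W^*$ be as above. Let $\beta$ be a standard Brownian motion independent of $(W,W^*)$, and put $\eta(t)=\max_{s\le t}\beta(s)$. There is a simple symmetric random walk $S$, which is a function of $(W,W^*,\beta)$, such that almost surely, for every $\varepsilon>0$ and uniformly in integers $1\le k\le n^{1/6}$,*
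$$\xi(k,n)-\xi(0,n)=G(k,\xi(0,n))+O\big(k^{5/4}n^{1/8+\varepsilon}\big),\tag{1}$$
$$\xi(0,n)=\eta(n)+O\big(n^{3/8+\varepsilon}\big),\tag{2}$$
$$\xi(k,n)-\xi(0,n)=G(k,\eta(n))+O\big(k^{5/4}n^{1/8+\varepsilon}+k^{1/2}n^{3/16+\varepsilon}\big).\tag{3}$$
*On an extension of the probability space there is also a copy $\tilde\xi$ of $\xi(0,\cdot)$, independent of $(W,W^*)$, such that (2) and (3) hold with $\tilde\xi(n)$ in place of $\eta(n)$.*

Lévy's theorem [9, Theorem VI.2.3] says that the running maximum of a standard Brownian motion has the same law, as a process, as its local time at zero. So $\eta$ is a standard Brownian local time at zero, and it is independent of $G$ by definition.

Theorem 1 therefore contains Theorems 1.1–1.3 of [4]. The term $kn^{1/6+\varepsilon/4}$ disappears, and any $\delta<1/16$ is allowed, where the proof in [4] gives $\delta=\varepsilon/100$.

Sections 2–4 contain the complete proof. Section 5 is not needed for it. There we lower $k^{5/4}$ to $k^{3/4}$ and extend the range to $k\le n^\gamma$ for any $\gamma<1/2$.

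### Credit for the ingredients

Cutting Brownian motion at exit times is Skorokhod's embedding. Driving a walk by stacks of instructions is a familiar device; see Diaconis and Fulton [5]. The discrete forms of Tanaka's formula and Lévy's identity are classical; see [8, 10]. One Wiener process per level is already used in [4].

Tanaka's formula combined with Knight's theorem on orthogonal martingales is the standard route to the *weak* limit theorems for Brownian local time [11], [9, Chapter XIII]. A related white noise representation appears in [1]. Our construction can be viewed as Knight's theorem run backwards. Its new feature is rule (5) below, which divides the steps of the walk between $(W,W^*)$ and $\beta$.

## 2. The construction

Put
$$B_0=-W^*,\qquad B_j=W(j,\cdot)-W(j-1,\cdot)\quad(j=1,2,\dots),\qquad B_\infty=\beta .$$
These are independent standard Brownian motions. With $\operatorname{sgn}0=0$, define
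$$c_k(j)=\operatorname{sgn}(j)-\operatorname{sgn}(j-k),\qquad k\ge1,\ j\in\mathbb Z.$$
This equals $1$ for $j\in\{0,k\}$, equals $2$ for $0<j<k$, and vanishes otherwise. Hence
$$G(k,t)=\sum_{j=0}^k c_k(j)B_j(t).\tag{4}$$

**The stacks.** Cut each $B_j$ at the times
$$\sigma_j(0)=0,\qquad \sigma_j(r)=\inf\{t>\sigma_j(r-1):\ |B_j(t)-B_j(\sigma_j(r-1))|=1\}.$$
Record the displacement and the duration of the $r$-th piece on the $r$-th *card* of *stack* $j$.

By the strong Markov property, all the cards are i.i.d. Their common law is that of $(B(\tau),\tau)$, where $\tau$ is the exit time of a standard Brownian motion $B$ from $(-1,1)$. We use the standard facts that $B(\tau)$ is a fair sign, that $E\tau=1$, and that $Ee^{\theta\tau}<\infty$ for some $\theta>0$.

**The walk.** Start at $S_0=0$, and write $L_j(n)=\#\{0\le i<n:S_i=j\}$. Given $S_0,\dots,S_i$, choose the stack
$$J_i=\begin{cases}S_i&\text{if } S_i\ge0\text{ and }L_{S_i}(i)\ge S_i^2,\\ \infty&\text{otherwise.}\end{cases}\tag{5}$$
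Let $(Y_i,D_i)$ be the displacement and duration on the first unused card of stack $J_i$. Set
$$S_{i+1}=S_i+X_i,\qquad X_i=\begin{cases}Y_i&\text{if }J_i<\infty,\\ -\operatorname{sgn}(S_i)\,Y_i&\text{if }J_i=\infty.\end{cases}$$
Since $S_i=0$ forces $J_i=0$, we always have $X_i=\pm1$.

In words, a site $j\ge0$ uses its own Brownian motion $B_j$ after its first $j^2$ visits, and every other step is taken from $\beta$. The threshold $j^2$ is small enough that the sites $0,\dots,k$ take almost all their steps from $B_0,\dots,B_k$. It is large enough that the walk as a whole takes almost all its steps from $\beta$.

**Lemma 1.** *The pairs $(Y_i,D_i)$, $i\ge0$, are i.i.d. with the law of $(B(\tau),\tau)$.*

*Proof.* Fix signs $y_0,\dots,y_m$ and Borel sets $A_0,\dots,A_m$. Running the rule with these signs produces a deterministic list of $m+1$ distinct cards. By induction on $m$, the event $\{Y_i=y_i,\ D_i\in A_i\text{ for all }i\le m\}$ occurs exactly when, for each $i\le m$, card $i$ of this list shows a value in $\{y_i\}\times A_i$. Its probability is therefore $\prod_{i\le m}P(B(\tau)=y_i,\ \tau\in A_i)$. ∎

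Let $\mathcal F_i$ be the $\sigma$-field generated by the pairs $(Y_l,D_l)$ with $l<i$. Then $S_i$ and $J_i$ are $\mathcal F_i$-measurable, and $X_i$ is $Y_i$ times an $\mathcal F_i$-measurable sign. So $X_i$ is a fair sign independent of $\mathcal F_i$, and **$S$ is a simple symmetric random walk**.

For $j\in\{0,1,\dots,\infty\}$, the number and total duration of the cards drawn from stack $j$ in the first $n$ steps are
$$N_j(n)=\sum_{i<n}\mathbf 1_{\{J_i=j\}},\qquad T_j(n)=\sum_{i<n}\mathbf 1_{\{J_i=j\}}D_i .$$
Since each stack is read in order,
$$\sum_{i<n}\mathbf 1_{\{J_i=j\}}Y_i=B_j(T_j(n)).\tag{6}$$
Rule (5) gives
$$N_j(n)=(L_j(n)-j^2)^+\qquad(0\le j<\infty).\tag{7}$$
Note also that $|L_j(n)-\xi(j,n)|\le1$.

## 3. A concentration lemma

Write $U\prec V$ if for every $\varepsilon>0$, almost surely, $|U|\le n^\varepsilon V$ for all large $n$, simultaneously for all values of the other parameters in their stated ranges. This relation is transitive, absorbs constants, and respects sums, products and positive powers. Taking $\varepsilon$ rational shows that one null set serves for all $\varepsilon$.

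Below, "polynomially many" means indexed by a deterministic set whose size is bounded by a polynomial in $n$.

**Lemma 2.**

(a) *Let $(Z_i)$ be one of the sequences $(X_i)$, $(Y_i)$, $(D_i-1)$. For each $n$, take polynomially many sequences $h=(h_i)_{i<n}$, with $h_i$ measurable for $\mathcal F_i$ and $|h_i|\le2$. Put $v(h)=\#\{i<n:h_i\ne0\}$. Then, uniformly in $h$,*
$$\sum_{i<n}h_iZ_i\prec(1+v(h))^{1/2}.$$

(b) *For each $n$, take polynomially many standard Brownian motions $B$, not necessarily independent. Then, uniformly in $B$ and in $s,t\in[0,2n]$,*
$$B(t)-B(s)\prec(1+|t-s|)^{1/2}.$$

*Proof.* (a) The variable $Z_i$ is independent of $\mathcal F_i$, is centered, and has an exponential moment. Its law does not depend on $i$. So there are $a,b>0$ with $E(e^{\theta Z_i}\mid\mathcal F_i)\le e^{b\theta^2}$ for $|\theta|\le2a$. Writing $H=\sum_{i<n}h_iZ_i$ and conditioning successively, we get
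$$E\exp\big(\lambda H-4b\lambda^2v(h)\big)\le1\qquad(|\lambda|\le a).$$
For $v\in\{0,\dots,n\}$, Markov's inequality with $\lambda=\pm a(1+v)^{-1/2}$ gives
$$P\big(v(h)=v,\ |H|>n^\varepsilon(1+v)^{1/2}\big)\le2\exp(4a^2b-an^\varepsilon).\tag{8}$$
Sum over $v$, $h$ and $n$, and apply the Borel–Cantelli lemma.

(b) For integers $0\le r<r'\le2n$, the reflection principle gives
$$P\Big(\max_{r\le u\le r'}|B(u)-B(r)|>n^\varepsilon(r'-r)^{1/2}\Big)\le2\exp(-n^{2\varepsilon}/2).$$
Sum over $r$, $r'$, $B$ and $n$, and apply Borel–Cantelli. Any $s<t$ in $[0,2n]$ lie in such an interval $[r,r']$ with $r'-r\le t-s+2$. ∎

Part (a) covers sums over $i<m$, uniformly in $m\le n$, by setting $h_i=0$ for $i\ge m$. Part (b) is uniform in $s$ and $t$, so it applies at arbitrary random times in $[0,2n]$. For large $n$ these include all $T_j(m)$ with $m\le n$, because $\sum_{i<n}D_i\le2n$ eventually by the strong law of large numbers.

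## 4. Proof of Theorem 1

### Step 1. Tanaka's formula

For $x\in\mathbb Z$ and $y=\pm1$ we have $|x+y|-|x|=\operatorname{sgn}(x)\,y+\mathbf 1_{\{x=0\}}$. Summing this along the walk gives
$$L_k(n)=|S_n-k|-k-\sum_{i<n}\operatorname{sgn}(S_i-k)X_i\qquad(k\ge0).\tag{9}$$
Here $\big||S_n-k|-k\big|\le|S_n|=\big|\sum_{i<n}X_i\big|$, and $L_k(n)=0$ for $k\ge n$. So Lemma 2(a) yields
$$L^*(n):=\max_{k\ge0}L_k(n)\prec n^{1/2}.\tag{10}$$

Subtracting the case $k=0$ from (9), we obtain
$$\xi(k,n)-\xi(0,n)=\sum_{i<n}c_k(S_i)X_i+O(k)\qquad(k\ge1),\tag{11}$$
where the error is at most $2k+2$ in absolute value. The sum has at most $(k+1)L^*(n)$ nonzero terms. Thus Lemma 2(a) and (10) give
$$\xi(k,n)-\xi(0,n)\prec k^{1/2}n^{1/4}\qquad(1\le k\le n^{1/2}).\tag{12}$$

### Step 2. Proof of (1)

Let $1\le k\le n^{1/6}$, so that $k^2\le k^{1/2}n^{1/4}$. Sort the terms in (11) by stack and use (6):
$$\sum_{i<n}c_k(S_i)X_i=\sum_{j=0}^kc_k(j)B_j(T_j(n))+\sum_{i<n}\mathbf 1_{\{J_i=\infty\}}c_k(S_i)X_i.\tag{13}$$
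By rule (5), the last sum has at most $\sum_{j=0}^k j^2\le k^3$ nonzero terms. By Lemma 2(a) it is $\prec k^{3/2}$.

For $0\le j\le k$, (7) and (12) give
$$|N_j(n)-\xi(0,n)|\le j^2+1+|\xi(j,n)-\xi(0,n)|\prec k^{1/2}n^{1/4}.\tag{14}$$
Lemma 2(a) and (10) give
$$T_j(n)-N_j(n)=\sum_{i<n}\mathbf 1_{\{J_i=j\}}(D_i-1)\prec n^{1/4}.$$
Hence $T_j(n)-\xi(0,n)\prec k^{1/2}n^{1/4}$. By Lemma 2(b),
$$B_j(T_j(n))-B_j(\xi(0,n))\prec k^{1/4}n^{1/8}\qquad(0\le j\le k).$$
Multiply by $c_k(j)$ and sum over $j$. Together with (4), (11) and (13), this gives
$$\xi(k,n)-\xi(0,n)-G(k,\xi(0,n))\prec k+k^{3/2}+k^{5/4}n^{1/8}\prec k^{5/4}n^{1/8}.$$
This is (1).

### Step 3. Proof of (2)

Put $M_m=-\sum_{i<m}\operatorname{sgn}(S_i)X_i$. By (9), $M_m=L_0(m)-|S_m|$. If $S_m=0$, this equals $\xi(0,m)$. Otherwise it equals $\xi(0,m)+1-|S_m|\le\xi(0,m)$. Therefore
$$\xi(0,n)=\max_{0\le m\le n}M_m,\tag{15}$$
the maximum being attained at the last zero of $S$ up to time $n$.

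By (7) and (10), the number of steps not taken from $\beta$ is
$$\#\{i<n:J_i<\infty\}=\sum_{j\ge0}(L_j(n)-j^2)^+\le\big(1+L^*(n)^{1/2}\big)L^*(n)\prec n^{3/4}.\tag{16}$$
When $J_i=\infty$ we have $-\operatorname{sgn}(S_i)X_i=Y_i$. So (6), (16) and Lemma 2(a) give, uniformly in $0\le m\le n$,
$$M_m-\beta(T_\infty(m))=-\sum_{i<m}\mathbf 1_{\{J_i<\infty\}}\operatorname{sgn}(S_i)X_i\prec n^{3/8}$$
and
$$T_\infty(m)-m=\sum_{i<m}\mathbf 1_{\{J_i=\infty\}}(D_i-1)-\#\{i<m:J_i<\infty\}\prec n^{3/4}.$$
By Lemma 2(b), these two bounds imply
$$M_{\lfloor t\rfloor}-\beta(t)\prec n^{3/8}\qquad(0\le t\le n).$$
Take maxima over $t$ and use (15). We get $\xi(0,n)-\eta(n)\prec n^{3/8}$, which is (2).

### Step 4. Proof of (3)

By (4), $(4k-2)^{-1/2}G(k,\cdot)$ is a standard Brownian motion for each $k$. By (2), both $\xi(0,n)$ and $\eta(n)$ eventually lie in $[0,2n]$. So Lemma 2(b) and (2) give
$$G(k,\xi(0,n))-G(k,\eta(n))\prec k^{1/2}n^{3/16}\qquad(1\le k\le n).$$
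Combined with (1), this is (3).

### Step 5. The independent random walk local time

Let $\kappa(\eta,\cdot)$ be a regular conditional distribution of the sequence $\xi(0,\cdot)$ given the path $\eta$. Extend the probability space by a sequence $\tilde\xi$ whose conditional law given $(W,W^*,\beta)$ is $\kappa(\eta,\cdot)$. This conditional law depends only on $\beta$, so $\tilde\xi$ is independent of $(W,W^*)$.

The pair $(\tilde\xi,\eta)$ has the same law as $(\xi(0,\cdot),\eta)$. Thus $\tilde\xi$ is a copy of $\xi(0,\cdot)$, and (2) gives $\tilde\xi(n)-\eta(n)\prec n^{3/8}$. Using (2) again,
$$\xi(0,n)-\tilde\xi(n)\prec n^{3/8}.$$
Step 4 now applies with $\tilde\xi$ in place of $\eta$. This completes the proof of Theorem 1. ∎

## 5. A by-product: a smaller error on a wider range

Step 2 added $k+1$ errors by the triangle inequality. Using their cancellation, and adjusting the threshold, gives more.

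**Theorem 2.** *Fix $1<p\le2$, and replace the threshold $j^2$ in rule (5) by $\lceil j^p\rceil$. Then Theorem 1 holds uniformly in $1\le k\le n^{1/(4p-2)}$, with the errors in (1), (2) and (3) replaced respectively by*
$$O\big(k^{3/4}n^{1/8+\varepsilon}\big),\qquad O\big(n^{\frac{p+1}{4p}+\varepsilon}\big),\qquad O\big(k^{3/4}n^{1/8+\varepsilon}+k^{1/2}n^{\frac{p+1}{8p}+\varepsilon}\big).$$

For small $\varepsilon$, the first and third errors are smaller by a power of $n$ than $k^{1/2}n^{1/4}$, the order of the main term. As $p\downarrow1$, the exponent of the range tends to $1/2$, which is the spatial scale of the walk itself.

The proof uses two more textbook inequalities, both for $q\ge2$:

- The Marcinkiewicz–Zygmund inequality, in the form $\|\sum_i V_i\|_q\le C_q(\sum_i\|V_i\|_q^2)^{1/2}$ for independent centered $V_i$.
- The Burkholder–Davis–Gundy inequality [9, Chapter IV, §4], in the form $\|\int_0^\infty f\,dB\|_q\le C_q\|\int_0^\infty f^2\,ds\|_{q/2}^{1/2}$ for predictable $f$.

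*Proof.* Lemmas 1 and 2 and Step 1 are unchanged. The bound in (16) becomes $(1+L^*(n)^{1/p})L^*(n)\prec n^{(p+1)/(2p)}$, and Steps 3–5 go through with the corresponding exponents.

In the stated range we have $k\le n^{1/2}$ and $k^p\le k^{1/2}n^{1/4}$. So (14) still holds, and the last sum in (13) has $O(k^{3/2}n^{1/4})$ nonzero terms. That sum and the $O(k)$ term in (11) are therefore $\prec k^{3/4}n^{1/8}$.

Let $R_j(m)=B_j(\sigma_j(m))$ be the sum of the first $m$ signs in stack $j$, so that $B_j(T_j(n))=R_j(N_j(n))$. It suffices to show that, uniformly in integers $1\le k\le n$ and $0\le m\le n$,
$$\sum_{j=0}^kc_k(j)\big(R_j(N_j(n))-R_j(m)\big)\prec\Big(1+\sum_{j=0}^k|N_j(n)-m|\Big)^{1/2},\tag{17}$$
$$\sum_{j=0}^kc_k(j)\big(R_j(m)-B_j(m)\big)\prec k^{1/2}m^{1/4}.\tag{18}$$
Indeed, at $m=\xi(0,n)$ both right sides are $\prec k^{3/4}n^{1/8}$, by (14) and (10).

For (17), fix $n,k,m$. Draw $n$ cards by the walk's rule, and then $m$ more from each of the stacks $0,\dots,k$. For $0\le j\le k$, give the $r$-th card of stack $j$ the weight

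- $c_k(j)$, if $r>m$ and it is among the first $n$ draws;
- $-c_k(j)$, if $r\le m$ and it is drawn later.

Give all other cards weight $0$. The weighted sum of the signs is the left side of (17), and exactly $\sum_{j=0}^k|N_j(n)-m|$ weights are nonzero.

At each draw, the position of the card and its weight are determined by the signs drawn earlier. So the proofs of Lemma 1 and of (8) apply, with the same constants. There are at most $3n^2$ draws. A union bound over $v,k,m$ and Borel–Cantelli therefore give (17).

For (18), fix $q\ge4$. The variables
$$R_j(m)-B_j(m)=\int_0^\infty\big(\mathbf 1_{\{s\le\sigma_j(m)\}}-\mathbf 1_{\{s\le m\}}\big)\,dB_j(s),\qquad 0\le j\le k,$$
are independent and centered. Their $L^q$ norms are at most $C_q\|\sigma_j(m)-m\|_{q/2}^{1/2}$. This is $O(m^{1/4})$, since $\sigma_j(m)-m$ is a sum of $m$ independent copies of $\tau-1$. Hence the left side of (18) has $L^q$ norm $O(k^{1/2}m^{1/4})$. Markov's inequality with $q>3/\varepsilon$, a union bound over $k,m$, and Borel–Cantelli give (18). ∎

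## References

1. E. Aïdékon, Y. Hu and Z. Shi, An infinite-dimensional representation of the Ray–Knight theorems, arXiv:2012.01761.
2. E. Csáki, M. Csörgő, A. Földes and P. Révész, Brownian local time approximated by a Wiener sheet, *Ann. Probab.* 17 (1989), 516–537.
3. E. Csáki, M. Csörgő, A. Földes and P. Révész, Strong approximation of additive functionals, *J. Theoret. Probab.* 5 (1992), 679–706.
4. E. Csáki, M. Csörgő, A. Földes and P. Révész, Random walk local time approximated by a Brownian sheet combined with an independent Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 515–544. Statements and numbering follow arXiv:0709.0389.
5. P. Diaconis and W. Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, *Rend. Sem. Mat. Univ. Politec. Torino* 49 (1991), 95–119.
6. R. L. Dobrushin, Two limit theorems for the simplest random walk on a line, *Uspekhi Mat. Nauk* 10 (1955), 139–146.
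7. N. Eisenbaum, A Gaussian sheet connected to symmetric Markov chains, *Séminaire de Probabilités XXXVI*, Lecture Notes in Math. 1801, Springer, 2003, 331–334.
8. T. Fujita, A random walk analogue of Lévy's theorem, *Studia Sci. Math. Hungar.* 45 (2008), 223–233.
9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
10. T. Szabados and B. Székely, Stochastic integration based on simple, symmetric random walks, arXiv:0712.3908.
11. M. Yor, Le drap brownien comme limite en loi de temps locaux linéaires, *Séminaire de Probabilités XVII*, Lecture Notes in Math. 986, Springer, 1983, 89–105.
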